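\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{settingT}{Setting (T)}
\newtheorem*{settingC}{Setting (C)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sr}{\mathsf{r}}
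\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Shift}{\mathrm{Shift}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Delay}{\mathrm{Delay}}
\newcommand{\Update}{\mathrm{Update}}

\title[Intermediate growth of Turing machines and cellular automata]{Intermediate growth of reversible Turing machines and cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The movement function of a Turing machine records how far its head can travel in $n$ steps from an arbitrary configuration.
Guillon and Salo showed that an unbounded sublinear movement function lies between $\log n$ and $n/\log n$, and that the lower end is attained.
We construct reversible machines whose movement functions have exact order
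\[
n^\alpha\quad(0<\alpha<1)\qquad\text{and}\qquad n/(\log n)^\beta\quad(\beta>1),
\]
for all rational $\alpha$ and $\beta$ in these ranges.
On every nontrivial full shift, the same orders of growth occur for the radii of the iterates of a reversible cellular automaton.
In both settings, the possible growth exponents are exactly the upper limits of computable sequences of rational numbers in $[0,1]$.
As an application, Thompson's group $V$ has automorphisms of growth $\exp(\Theta(n^\alpha))$.
The constructions rest on a slowdown theorem for reversible machines that is valid on all configurations.
\end{abstract}

\maketitle

\section{Introduction}

In symbolic dynamics, the radius of the $n$-th iterate of a cellular automaton measures how far information can travel in $n$ steps.
For a Turing machine, regarded as a dynamical system \cite{Kurka97}, the corresponding quantity is the largest distance that the head can cover in $n$ steps.
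Both are maxima over all configurations, including those that no intended computation ever reaches.
This makes sublinear growth hard to achieve: a machine that can cross arbitrarily long words at constant speed already has linear growth.
Shift automorphisms with sublinear radius growth are called range distorted; see \cite{CFKP18,CFK19}.
On specially constructed subshifts they appear in the work of Hochman \cite{Hochman11}.
On full shifts, Guillon--Salo \cite{GS17} found examples of infinite order, with logarithmic growth.
Their work left open which other sublinear rates can occur on a full shift or for a Turing machine.
We realize all rational powers, as well as rates that are linear up to a power of the logarithm, and we determine the set of all growth exponents.

The two kinds of systems are the following.

\begin{settingT}
A \emph{reversible machine}, or simply a \emph{machine}, is a quadruple $M=(Q,\Sigma,\delta,\tau)$.
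Here $Q$ and $\Sigma$ are finite sets of states and letters, $\delta\colon Q\to\{\pm1\}$ assigns a direction to each state, and $\tau$ is an injective partial map from $Q\times\Sigma$ to itself.
The machine is \emph{complete} if $\tau$ is a permutation.
\end{settingT}

\begin{settingC}
Let $\cA$ be a finite alphabet with at least two letters.
A \emph{reversible cellular automaton} is a homeomorphism $F$ of $\cA^\bZ$ that commutes with the shift.
\end{settingC}

A \emph{configuration} of a machine is a triple $(x,i,q)\in\Sigma^\bZ\times\bZ\times Q$.
If $\tau(q,x_i)=(q',s')$, then one \emph{step} replaces $x_i$ by $s'$, changes the state to $q'$, and moves the head to $i+\delta(q')$.
If $\tau(q,x_i)$ is undefined, the machine \emph{halts}.
A \emph{run} $\gamma$ of length $|\gamma|=t\geq0$ is a sequence of $t+1$ configurations joined by steps, and $\range(\gamma)$ is the difference between its largest and smallest head positions.
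The \emph{movement function} of $M$ is
\[
m_M(n)\coloneqq\max\{\range(\gamma):|\gamma|\leq n\}.
\]
In Setting (C), the \emph{radius} $\rad(F)$ is the least $\rho\geq0$ such that $F(x)_0$ depends only on $x_{-\rho},\ldots,x_\rho$.
Both $m_M(n)$ and $\rad(F^n)$ are subadditive in $n$, hence $O(n)$.
We write $f\asymp g$ if $f/g$ lies between two positive constants for all large $n$.

Jeandel \cite{Jeandel14} proved that aperiodic machines have sublinear movement.
Guillon--Salo \cite{GS17} proved that every movement function that is neither bounded nor of linear order satisfies
\begin{equation}\label{eq:window}
c\log n\leq m_M(n)\leq C\,\frac{n}{\log n}
\end{equation}
for some $c,C>0$ and all large $n$.
The lower bound is attained by the SMART machine of Cassaigne--Ollinger--Torres-Avil\'es \cite{COT17}.
To our knowledge, $\log n$ is the only order of growth in this window that was known to occur.

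The first theorem supplies two families of new rates.

\begin{theorem}\label{thm:rates}
Let $\psi$ be one of the functions
\begin{equation}\label{eq:psi}
n^\alpha\quad(\alpha\in\mathbf{Q},\ 0<\alpha<1),\qquad
\frac{n}{(\log n)^\beta}\quad(\beta\in\mathbf{Q},\ \beta>1).
\end{equation}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item There is a complete reversible machine $M$ with $m_M(n)\asymp\psi(n)$.
\item For every $\cA$, there is a reversible cellular automaton $F$ on $\cA^\bZ$ with $\rad(F^n)\asymp\psi(n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
For no $\epsilon>0$ can the upper bound in \eqref{eq:window} be replaced by $O\bigl(n/(\log n)^{1+\epsilon}\bigr)$, even for complete reversible machines.
\end{corollary}

The second theorem concerns all real exponents.
For a nonnegative sequence $f$, define its \emph{growth exponent} to be
\[
\limsup_{n\to\infty}\frac{\log(1+f(n))}{\log n}.
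\]

\begin{theorem}\label{thm:exponents}
Fix $\cA$.
For a real number $\alpha$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\alpha$ is the upper limit of a computable sequence of rational numbers in $[0,1]$.
\item $\alpha$ is the growth exponent of $m_M(n)$ for a complete reversible machine $M$.
\item $\alpha$ is the growth exponent of $\rad(F^n)$ for a reversible cellular automaton $F$ on $\cA^\bZ$.
\end{enumerate}
\end{theorem}

In particular, every computable real number in $[0,1]$ occurs, and so do some noncomputable ones.

Shift automorphisms are closely related to automorphisms of the Higman--Thompson groups \cite{BCMNO,BBCO}.
Through this connection, Theorem~\ref{thm:rates} has a group-theoretic counterpart.
For $g$ in Thompson's group $V$, let $|g|$ be its word length with respect to a fixed finite generating set, and let $\|g\|$ be the least word length of a conjugate of $g$.

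\begin{theorem}\label{thm:V}
For every $\psi$ in \eqref{eq:psi}, there are $\varphi\in\Aut(V)$ and $g_0\in V$ such that
\[
\log\|\varphi^n(g_0)\|\asymp\psi(n),\qquad
\log\bigl(1+|\varphi^n(g)|\bigr)=O(\psi(n))\quad\text{for every }g\in V.
\]
\end{theorem}

\begin{remark}
Automorphisms of virtually special groups grow either polynomially or exponentially, by a theorem of Fioravanti \cite{Fioravanti25}.
Coulon \cite{Coulon22} used the Rips construction to obtain finitely generated groups with automorphisms of intermediate growth.
The question of finitely presented examples is raised in the introduction of \cite{Fioravanti25}.
Theorem~\ref{thm:V} finds this behavior in a classical group, which is simple and of type $F_\infty$ \cite{Brown87}.
\end{remark}

All the constructions come from one statement, which changes the running time of a machine in a prescribed way.
A \emph{weight} on $M$ is a map $w\colon Q\to\{-1,0,1\}$.
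If a run $\gamma$ passes through the states $q_0,\ldots,q_t$, its \emph{height} is
\[
\hgt(\gamma)\coloneqq\max_{0\leq u\leq t}\sum_{j=1}^uw(q_j)-\min_{0\leq u\leq t}\sum_{j=1}^uw(q_j).
\]

\begin{theorem}\label{thm:slowdown}
Let $M$ be a machine with a weight, and let $\theta>0$ be rational.
There are a machine $M^*$ and a constant $C\geq1$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $n\geq2$ and every run $\Gamma$ of $M^*$ of length at most $n$, there is a run $\gamma$ of $M$ with
\begin{equation}\label{eq:slowdown}
|\gamma|\,(\hgt(\gamma)+1)^\theta\leq Cn,\qquad
\range(\Gamma)\leq C\bigl(\range(\gamma)+\log n\bigr).
\end{equation}
\item Let $\gamma$ be a run of $M$ with nonnegative head positions $i_0=0,i_1,\ldots,i_t$, and let $H>\hgt(\gamma)$ be an integer.
Then $M^*$ has a run that starts at cell $0$ and consists of $t$ consecutive stages.
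Each stage has length between $C^{-1}H^\theta$ and $CH^\theta$, and throughout the $j$-th stage the head position is at least $\min\{i_{j-1},i_j\}$.
\end{enumerate}
\end{theorem}

Part (i) makes no assumption on the initial configuration.
It therefore removes the obstacle described above: if the weight follows the direction of the head, then a long straight run has large height and becomes slow.

\begin{remark}
Here is an outline, together with the origin of the ingredients.
We first let the head carry a counter with $\ell$ digits in base $a$, which stores the accumulated weight.
Only runs of height less than $a^\ell$ can then be simulated, and every simulated step requires a sweep across the counter.
Next, we let the SMART machine walk back and forth along the \emph{orbit} of this simulation, so that a sweep of length $\ell$ takes time of order $a^{\theta\ell}$.

Carrying a counter along the tape is a classical device for one-tape machines; cf.~\cite{Hennie65}.
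Replacing long searches by recursive calls is the idea of Hooper \cite{Hooper66}, made reversible by Kari--Ollinger \cite{KO08}.
Reversing time upon halting, and confining heads to zones marked by arrows, are standard techniques; see \cite{KO08,GS17}.
For the marker method, see \cite{BLR88}.
Our contribution is the slowdown of Proposition~\ref{prop:sweeps} and Theorem~\ref{thm:slowdown}, whose cost is known up to a constant factor, and its applications.
\end{remark}

We prove Theorem~\ref{thm:slowdown} in \S\ref{sec:slowdown}.
The passage from machines to cellular automata and to automorphisms of $V$ is carried out in \S\ref{sec:realizations}.
Theorems~\ref{thm:rates}, \ref{thm:exponents}, and~\ref{thm:V} are deduced in \S\ref{sec:proofs}, and \S\ref{sec:further} contains two further consequences and some questions.

\section{Sweeps, counters, and the slowdown theorem}\label{sec:slowdown}

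Throughout this section, constants depend only on the machine and on the numerical parameters, never on the run.

\subsection{Reversal and completion}

Let $M=(Q,\Sigma,\delta,\tau)$ be a machine.
Take a disjoint copy $\overline Q$ of $Q$, and set $\delta(\bar q)=-\delta(q)$ and $\bar{\bar q}=q$.
The \emph{reverse} $M^{-1}$ has states $\overline Q$ and transitions
\[
\bar\tau(\bar q',s')=(\bar q,s)\quad\Longleftrightarrow\quad\tau(q,s)=(q',s').
\]
For a configuration $c=(x,i,q)$, put $\bar c\coloneqq(x,i-\delta(q),\bar q)$.
Then $c\to c'$ is a step of $M$ if and only if $\bar c'\to\bar c$ is a step of $M^{-1}$.
In particular, every configuration has at most one predecessor.

A pair $(u,s)$ lies in the domain of $\tau\cup\bar\tau$ exactly when $(\bar u,s)$ lies in its image.
Hence $\tau\cup\bar\tau$ extends to a permutation $\hat\tau$ of $(Q\sqcup\overline Q)\times\Sigma$ by sending each remaining pair $(u,s)$ to $(\bar u,s)$.
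We call the resulting complete machine $\widehat M$ the \emph{completion} of $M$.
Its added transitions send $c$ to $\bar c$.

Every configuration of $\widehat M$ equals $c$ or $\bar c$ for a unique configuration $c$ of $M$, called its underlying configuration.
Two configurations of $\widehat M$ are \emph{neighbors} if their underlying configurations are equal or joined by a step of $M$.

\begin{lemma}\label{lemma:completion}
If consecutive members of a sequence $c_0,\ldots,c_n$ are neighbors, then their head positions differ pairwise by at most $m_M(n)+2$.
Consequently,
\[
m_M(n)\leq m_{\widehat M}(n)\leq m_M(n)+2.
\]
\end{lemma}

\begin{proof}
Successors and predecessors are unique, so the underlying configurations lie on one run of $M$ of length at most $n$.
Passing from $c$ to $\bar c$ moves the head by one cell.
This proves the first assertion.
Every step of $\widehat M$ joins neighbors, and every run of $M$ is a run of $\widehat M$, which gives the second.
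\end{proof}

\subsection{The SMART machine}

The SMART machine $S$ of \cite{COT17} has letters $0,1,2$ and states $\se^\pm,\sr^\pm$, where the sign is the direction.
For $\epsilon\in\{+,-\}$, its transitions are
\begin{equation}\label{eq:smart}
\begin{gathered}
(\se^\epsilon,0)\mapsto(\se^{-\epsilon},1),\qquad
(\se^\epsilon,s)\mapsto(\sr^{-\epsilon},s)\quad(s\neq0),\\
(\sr^\epsilon,0)\mapsto(\se^\epsilon,2),\qquad
(\sr^\epsilon,1)\mapsto(\se^\epsilon,0),\qquad
(\sr^\epsilon,2)\mapsto(\sr^{-\epsilon},0).
\end{gathered}
\end{equation}
It is complete.
The next two lemmas are essentially known \cite{COT17,GS17}; see also \cite{CS24}.
We prove them here because we need the exact base of the logarithm.
Set $t_k\coloneqq(3^{k+1}-3)/2$, so that $t_0=0$ and $t_{k+1}=3t_k+3$.

\begin{lemma}\label{lemma:moves}
Let $k\geq0$, and suppose that $x_1=\cdots=x_k=0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
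\item If $x_0\neq0$, then $S$ goes from $(x,1,\se^+)$ to $(x,k+1,\se^+)$ in $t_k$ steps.
These steps read only the cells $0,\ldots,k$, and they read cell $0$ only in state $\se^-$.
\item If $x_{k+1}\neq0$, then $S$ goes from $(x,1,\sr^+)$ to $(x,k+1,\sr^+)$ in $t_k$ steps.
These steps read only the cells $1,\ldots,k+1$, and they read cell $k+1$ only in state $\se^+$.
\end{enumerate}
\end{lemma}

We denote these runs by $E_k^+$ and $R_k^+$, and their mirror images by $E_k^-$ and $R_k^-$.
Their translates are the \emph{moves of level $k$}, and the $k$ zeros form the \emph{window} of the move.

\begin{proof}
The case $k=0$ is trivial.
Write $[s\to s']$ for a single step that replaces $s$ by $s'$.
By \eqref{eq:smart} and induction,
\begin{equation}\label{eq:recursion}
\begin{aligned}
E_{k+1}^+&=E_k^+,\ [0\to1],\ E_k^-,\ [x_0\to x_0],\ R_k^+,\ [1\to0],\\
R_{k+1}^+&=[0\to2],\ E_k^+,\ [x_{k+2}\to x_{k+2}],\ R_k^-,\ [2\to0],\ R_k^+.
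\end{aligned}
\end{equation}
In the first line, the three moves have window $[1,k]$, and the letter $1$ is written at cell $k+1$.
In the second, they have window $[2,k+1]$, and the letter $2$ is written at cell $1$.
The assertions for $k+1$ follow.
\end{proof}

\begin{lemma}\label{lemma:smart-log}
One has $m_S(n)\leq\log_3n+O(1)$ for $n\geq1$.
\end{lemma}

\begin{proof}
We first show that every bi-infinite orbit contains a move of every level.
A configuration in state $\sr^\pm$ that scans a nonzero letter is a move of level $0$.
If the scanned letter is $0$, then in any state the next configuration is a move of level $0$.
In the remaining case the next state is $\sr^\pm$.
This settles level $0$.

A move $E_k^+$ either begins a move $E_{k+1}^+$ or is followed, after one step, by $R_k^-$.
By mirror symmetry, it thus suffices to show that the last configuration of a move $R_k^+$ with window $[1,k]$ occurs in a move of level $k+1$.
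If $x_0=0$, it is the last configuration of a move $R_{k+1}^+$.
If $x_0\neq0$, then by \eqref{eq:recursion} it occurs in $E_{k+1}^+$ when $x_{k+1}=1$, and in $R_{k+1}^-$ when $x_{k+1}=2$.

Next, every move of level $k$ is followed, after one to three steps, by another move of level $k$ whose window is shifted by at most one cell.
Up to translation and mirror symmetry, the first move has window $[1,k]$, and the cases are as follows.
\[
\begin{array}{c|l|c|c|c}
\text{move}&\text{tape}&\text{steps}&\text{next move}&\text{window}\\\hline
E_k^+&x_{k+1}=0&1&E_k^-&[1,k]\\
E_k^+&x_{k+1}\neq0&1&R_k^-&[1,k]\\
R_k^+&x_{k+1}=1,\ x_{k+2}=0&2&E_k^-&[2,k+1]\\
R_k^+&x_{k+1}=1,\ x_{k+2}\neq0&3&E_k^-&[1,k]\\
R_k^+&x_{k+1}=2,\ x_0\neq0&1&R_k^-&[1,k]\\
R_k^+&x_{k+1}=2,\ x_0=0&2&E_k^-&[0,k-1]
\end{array}
\]
The renaming $\overline{\se^\epsilon}\mapsto\sr^{-\epsilon}$, $\overline{\sr^\epsilon}\mapsto\se^{-\epsilon}$, $1\leftrightarrow2$ identifies $S^{-1}$ with $S$, and it exchanges $E_k^\epsilon$ with $R_k^{-\epsilon}$ on the same window.
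Hence the same statement holds with ``preceded'' in place of ``followed''.

Every orbit is therefore a bi-infinite chain of moves of level $k$, separated by gaps of at most three steps.
Let $k$ be least with $t_k>n$.
A run of length at most $n$ lies within two consecutive moves of the chain and the gap between them.
Its range is at most $k+O(1)=\log_3n+O(1)$.
\end{proof}

\subsection{Exponential slowdown of sweeps}

A transition $\tau(q,s)=(q',s')$, or a step that uses it, is \emph{straight} if $\delta(q')=\delta(q)$, and is a \emph{turn} otherwise.
If a run $\gamma$ contains $p$ turns, they cut it into $p+1$ possibly empty strings of straight steps, called its \emph{sweeps}.
The steps of one sweep read distinct cells.
If the sweeps have lengths $k_0,\ldots,k_p$, set
\[
\cost_b(\gamma)\coloneqq b^{k_0}+\cdots+b^{k_p}.
\]
A \emph{leg} is a turn together with the sweep that follows it.

\begin{proposition}\label{prop:sweeps}
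Let $M$ be a machine, let $\nu\geq1$ be an integer, and set $b=3^\nu$.
There are a machine $M^\flat$ and a constant $C\geq1$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every run $\Gamma$ of $M^\flat$ of length $n\geq1$, there is a run $\gamma$ of $M$ with
\[
\cost_b(\gamma)\leq Cn,\qquad\range(\Gamma)\leq\nu\range(\gamma)+C.
\]
\item Every run of $M$ that begins with a turn at cell $0$ is simulated, leg by leg, by a run of $M^\flat$ starting at cell $0$.
A leg whose sweep has length $k$ takes between $C^{-1}b^k$ and $Cb^k$ steps.
If the head positions of $M$ in this leg are at least $i$, then those of $M^\flat$ are at least $\nu i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\nu=1$.
The letters of $M^\flat$ are the pairs $(s,z)\in\Sigma\times\{0,1,2\}$.
Its states are the pairs $(q,u)$ with $q\in Q$ and $u\in\{\se^\pm,\sr^\pm\}$.
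If $u$ has sign $\epsilon$, then $(q,u)$ has direction $\epsilon\delta(q)$.

To each transition $\tau(q_-,s_-)=(q_+,s_+)$ of $M$ we attach a set of \emph{auxiliary rules} $(u,z)\mapsto(u',z')$.
For a straight transition, these are the rules \eqref{eq:smart}.
For a turn, they are
\begin{equation}\label{eq:turn-rules}
(\se^+,z)\mapsto(\se^+,z),\qquad(\se^-,z)\mapsto(\sr^+,z),\qquad z\in\{0,1,2\}.
\end{equation}
For each auxiliary rule, with $u$ of sign $\epsilon$ and $u'$ of sign $\epsilon'$, we give $M^\flat$ the transition
\begin{equation}\label{eq:flat}
\bigl((q_{-\epsilon},u),(s_{-\epsilon},z)\bigr)\longmapsto\bigl((q_{\epsilon'},u'),(s_{\epsilon'},z')\bigr).
\end{equation}
Either side of \eqref{eq:flat} determines the transition of $M$, because $\tau$ is an injective partial map.
It then determines the auxiliary rule.
Thus $M^\flat$ is a machine.

Consider a configuration of $M^\flat$ with first track $x$, head position $i$, and state $(q,u)$.
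If $u$ has sign $+$, it represents the configuration $c=(x,i,q)$ of $M$, and the head scans the cell used by the step out of $c$.
If $u$ has sign $-$, it represents $c=(x,i+\delta(q),q)$, and the head scans the cell used by the step into $c$.
Number the steps in the orbit of $c$ by consecutive integers and call them \emph{sites}.
By \eqref{eq:flat}, a run of $M^\flat$ is a walk on the sites: at site $j$ it applies an auxiliary rule of that site, and it then proceeds to site $j+\epsilon'$.

By \eqref{eq:turn-rules}, the walk can cross a turn only forwards.
If it meets a turn while going backwards, then it either halts or is reflected, exactly as $S$ in state $\se^-$ is reflected by the letter $1$.
The sites of a sweep use distinct cells of the second track.
Consequently, the steps spent in one sweep, together with the reflections at the preceding turn, form a single time interval, and during this interval the walk is a run of $S$.

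For (i), let $\gamma$ be the run of $M$ formed by the sites at which $\Gamma$ performs a step.
Then $\range(\Gamma)\leq\range(\gamma)+2$.
Suppose that a sweep of $\gamma$ has length $k\geq1$ and that its time interval has length $n'$.
The corresponding run of $S$ has range at least $k-1$, so $3^k=O(n')$ by Lemma~\ref{lemma:smart-log}.
These intervals are disjoint, and there are at most $n+1$ empty sweeps.
Summing gives $\cost_3(\gamma)=O(n)$.

For (ii), start with $u=\se^+$ and with zeros on the second track.
A turn is crossed in one step.
By Lemma~\ref{lemma:moves}(i), the following sweep of length $k$ is then crossed in $t_k$ steps, after which $u=\se^+$ and the second track is zero again.
Only head positions of the current leg are used.
Since $1+t_k$ is comparable to $3^k$, this proves (ii).

For general $\nu$, we first stretch $M$.
Take the states $Q\times\{1,\ldots,\nu\}$, where $(q,j)$ has direction $\delta(q)$, and the transitions\[
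((q,j),s)\mapsto((q,j+1),s)\quad(j<\nu),\qquad
((q,\nu),s)\mapsto((q',1),s')\quad\text{if }\tau(q,s)=(q',s').
\]
The stretched machine runs $M$ on one residue class of cells modulo $\nu$, and it has the same turns.
Ranges and lengths of sweeps are multiplied by $\nu$, up to a bounded error.
Applying the case $\nu=1$ to the stretched machine finishes the proof.
\end{proof}

\subsection{Carrying a counter}

We use a distinguished letter $\square$, called the blank, to delimit the data carried by the head.

\begin{definition}
A \emph{subroutine} is a machine with an \emph{entry} state of direction $+1$ and an \emph{exit} state of direction $-1$, such that $(\text{entry},\square)$ is not in the image of the transition map and $(\text{exit},\square)$ is not in its domain.
A \emph{block} of length $\ell$ at $i$ consists of blanks at $i$ and $i+\ell+1$, with nonblank letters in between.
We \emph{call} the subroutine on this block by starting it in the entry state at $i+1$.
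The call \emph{succeeds} when it reaches a blank in the exit state.
\end{definition}

Disjoint copies of subroutines can be \emph{linked} by a turn $(\text{exit},\square)\mapsto(\text{entry},\square)$.
This preserves injectivity as long as each exit and each entry is used at most once.
The reverse of a subroutine is a subroutine, with the roles of entry and exit exchanged.

Fix $a\geq2$ and take the digits $0,\ldots,a-1$ as nonblank letters.
The \emph{value} of a block is the number that it spells in base $a$, with the least significant digit on the left.
The subroutine $\Inc$ has entry $\sI$, exit $\sJ$, and transitions
\[
(\sI,a-1)\mapsto(\sI,0),\qquad
(\sI,c)\mapsto(\sJ,c+1)\quad(0\leq c\leq a-2),\qquad
(\sJ,0)\mapsto(\sJ,0).
\]
The subroutine $\Shift$ has entry $\sA$, exit $\sZ$, and further states $\sB$ and $\sA_c$ of direction $+1$.
For nonblank $c,c'$, its transitions are
\[
\begin{gathered}
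(\sA,c)\mapsto(\sA_c,\square),\qquad
(\sA_c,c')\mapsto(\sA_{c'},c),\qquad
(\sA_c,\square)\mapsto(\sB,c),\\
(\sB,\square)\mapsto(\sZ,\square),\qquad
(\sZ,c)\mapsto(\sZ,c).
\end{gathered}
\]
The following properties can be read off from the transitions.

\begin{lemma}\label{lemma:subroutines}
Every run of $\Inc^{\pm1}$ or $\Shift^{\pm1}$ contains at most one turn.
On a block of length $\ell$ and value $v$ at $i$, these subroutines behave as follows.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Inc^{\pm1}$ succeeds if and only if $0\leq v\pm1<a^\ell$.
It then ends at $i$, having changed the value to $v\pm1$.
Its sweeps have length at most $\ell$.
\item $\Shift^{\pm1}$ succeeds if and only if $\ell\geq1$ and the cell $i+\ell+2$, respectively $i-1$, is blank.
It then ends at $i\pm1$, having moved the block to $i\pm1$.
Its two sweeps have lengths $\ell$ and $\ell+1$.
\end{enumerate}
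A call that does not succeed halts.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slowdown}]
Write $\theta=\nu/p$ with positive integers $\nu,p$, and set $a=3^p$ and $b=3^\nu=a^\theta$.
We define a machine $M^\sharp$ over the alphabet $\Sigma\times\{\square,0,\ldots,a-1\}$.
For each $q\in Q$, take a copy of $\Inc^{w(q)}$ and link its exit to the entry of a copy of $\Shift^{\delta(q)}$; the first copy is omitted if $w(q)=0$.
These subroutines act only on the second track.
Let $\mathrm{in}_q$ be the first entry and $\mathrm{out}_q$ the last exit.
For each transition $\tau(q,s)=(q',s')$, add the turn
\[
(\mathrm{out}_q,(s,\square))\mapsto(\mathrm{in}_{q'},(s',\square)).
\]
The resulting transition map is injective.
We call the added turns \emph{main steps}, and we let $M^*$ be the machine obtained by applying Proposition~\ref{prop:sweeps} to $M^\sharp$.

We prove (i).
By Proposition~\ref{prop:sweeps}(i), it suffices to treat a run $\gamma^\sharp$ of $M^\sharp$ with $\cost_b(\gamma^\sharp)=O(n)$.
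Each of its sweeps has length $O(\log n)$.
A portion without main steps contains at most three turns, so its range is $O(\log n)$.
If there are fewer than two main steps, we may therefore take $\gamma$ of length $0$.

Suppose that there are $t+1\geq2$ main steps.
A call of $\Shift^{\pm1}$ succeeds between the first two, so the first main step takes place at the left blank of a block of some finite length $\ell\geq1$.
By Lemma~\ref{lemma:subroutines}, a main step that enters $\mathrm{in}_{q'}$ is followed by adding $w(q')$ to the value of the block and moving the block by $\delta(q')$.
Hence the first $t$ main steps form a run $\gamma$ of $M$ on the first track, and
\[
\range(\gamma^\sharp)\leq\range(\gamma)+O(\log n).
\]
The value of the block stays in $[0,a^\ell-1]$, so $\hgt(\gamma)+1\leq a^\ell$.
Between any two consecutive main steps there is a sweep of length at least $\ell$.
It follows that
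\[
t\,(\hgt(\gamma)+1)^\theta\leq t\,b^\ell\leq\cost_b(\gamma^\sharp)=O(n),
\]
which proves \eqref{eq:slowdown}.

For (ii), let $\ell\geq1$ be least with $a^\ell\geq H$.
Then $H^\theta\leq b^\ell\leq bH^\theta$.
On an otherwise blank second track, place a block of length $\ell$ at $0$ with value $-\min_u\sum_{j=1}^uw(q_j)$.
Put the initial tape of $\gamma$ on the first track, and start $M^\sharp$ at cell $0$ in state $\mathrm{out}_{q_0}$.
Since $\hgt(\gamma)<a^\ell$, all calls succeed and $M^\sharp$ simulates $\gamma$.
The $j$-th step of $\gamma$ is simulated by at most four legs, whose head positions are at least $\min\{i_{j-1},i_j\}$.
Their sweeps have length at most $\ell+1$, and one of them has length at least $\ell$.
Proposition~\ref{prop:sweeps}(ii) turns these legs into the required $j$-th stage.
\end{proof}

\section{Realizations on full shifts and on Thompson's group}\label{sec:realizations}

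Fix a machine $M$.
Upper bounds in this section are expressed through $m_M$, and lower bounds through a one-sided variant.
Let $d_M(n)$ be the largest final head position of a run of length exactly $n$ that starts at cell $0$ and never visits a negative cell.
If there is no such run, set $d_M(n)=0$.
Clearly $d_M(n)\leq m_M(n)$.

\subsection{The cellular automaton}

\begin{proposition}\label{prop:CA}
For every $\cA$, there are a reversible cellular automaton $F$ on $\cA^\bZ$ and a constant $C$ such that, for all $n\geq1$,
\[
\rad(F^n)\geq d_M(n),\qquad\rad(F^{\pm n})\leq C(m_M(n)+1).
\]
\end{proposition}

\begin{proof}
Assume that $0,1\in\cA$, and set
\[
\Lambda\coloneqq\Sigma\times\bigl(Q\sqcup\overline Q\sqcup\{\rightarrow,\leftarrow\}\bigr)\times\{0,1\}.
\]
We call the second component the \emph{mark} and the third the \emph{idle bit}.
Idle bits are never changed, and are needed only in \S\ref{subsec:V}.
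Encode the elements of $\Lambda$ by distinct binary words of one common length and of the form
\[
1100\,c_10\,c_20\cdots c_l0.
\]
A code word ends in $0$ and contains $11$ only at its beginning.
Therefore the occurrences of code words in any sequence are pairwise disjoint, and replacing code words by code words does not change the set of positions at which they occur.
We call these occurrences \emph{cells}.
Two cells are adjacent if no letter lies between them.

A \emph{head} is a cell whose mark is a state.
Its \emph{zone} consists of the head, the maximal string of adjacent cells marked $\rightarrow$ immediately to its left, and the maximal string of adjacent cells marked $\leftarrow$ immediately to its right.
Distinct zones are disjoint.

Let $F_1$ apply $\hat\tau$ to the state and the letter of every head.
Let $F_2$ act as follows on every head, say in state $q$.
If the next cell in direction $\delta(q)$ belongs to its zone, then the head moves there, and the cell it leaves receives the arrow pointing towards it.
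Otherwise the head stays and its state becomes $\bar q$.
Both maps are given by local rules.
They preserve the zones, since the leftmost cell of a zone is never marked $\leftarrow$ and the rightmost cell is never marked $\rightarrow$.
The map $F_1$ is invertible, and $F_2$ followed by barring all states is an involution.
Hence $F\coloneqq F_2\circ F_1$ is a reversible cellular automaton.

Regard a zone as a configuration $c$ of $\widehat M$ by filling the rest of the tape arbitrarily, and let $c'$ be its successor.
Then $F$ sends $c$ to $c'$, or to $\bar c'$ if the head is blocked.
In either case, $F$ sends $c$ to a neighbor.
By Lemma~\ref{lemma:completion}, a head moves by at most $m_M(n)+2$ cells during $n$ iterations of $F$ or of $F^{-1}$.
Its evolution is thus determined by the part of its zone within $m_M(n)+3$ cells, and a cell can be changed only by a head that starts within this distance.
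This proves the upper bound.

For the lower bound, suppose that $D\coloneqq d_M(n)\geq1$, and take a run that realizes $D$.
Encode the cells $0,\ldots,n$ of its initial configuration as one zone, surrounded by zeros.
Under $F^n$, the head moves to cell $D$.
Now change the first letter of cell $0$ from $1$ to $0$.
The new sequence has no head, so it is fixed by $F$.
The two images under $F^n$ differ inside cell $D$, whence $\rad(F^n)\geq D$.
\end{proof}

\subsection{The automorphism of Thompson's group}\label{subsec:V}

Let $g$ be a homeomorphism of $\{0,1\}^\bN$.
A finite word $u$ is \emph{regular} for $g$ if there is a finite word $v$ such that $g(uy)=vy$ for all $y$.
Thompson's group $V$ consists of the homeomorphisms for which all sufficiently long words are regular.
We use the following theorem of Birget \cite{Birget04}: an element of $V$ that is given by a table of $N\geq2$ prefix replacements has word length $O(N\log N)$.
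Let $g_0\in V$ be defined by
\[
g_0(00y)=0y,\qquad g_0(01y)=10y,\qquad g_0(1y)=11y.
\]

\begin{proposition}\label{prop:V}
There are $\varphi\in\Aut(V)$ and $c>0$ such that, for all $n\geq1$,
\[
\|\varphi^n(g_0)\|\geq c\,2^{d_M(n)}.
\]
Moreover, for every $g\in V$ there is $C_g$ such that, for all $n\geq1$,
\[
\log\bigl(1+|\varphi^{\pm n}(g)|\bigr)\leq C_g(m_M(n)+1).
\]
\end{proposition}

\begin{proof}
The rules in the proof of Proposition~\ref{prop:CA} also define a homeomorphism $h$ of $\{0,1\}^\bN$.
Set $\varphi(g)\coloneqq hgh^{-1}$.
By that proof, for each $n$ there is $\rho=O(m_M(n)+1)$ with two properties.
For every $k$, the $k$-th letter of $h^{\pm n}(y)$ depends only on $y_0,\ldots,y_{k+\rho}$.
For $k\geq\rho$, it is obtained from $y_{k-\rho},\ldots,y_{k+\rho}$ by a rule independent of $k$.

Let all words of length $l$ be regular for $g$.
For a sequence $y$, put $y'=h^{-n}(y)$, $y''=g(y')$, and $y'''=h^n(y'')$.
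The first $l+\rho$ letters of $y$ determine an integer $e\geq-l$ such that $y''_{k+e}=y'_k$ for $k\geq l$.
Hence $y'''_{k+e}=y_k$ for $k\geq l+\rho$.
The remaining $l+\rho+e$ letters of $y'''$ are determined by the first $l+3\rho$ letters of $y$.
Thus all words of length $l+3\rho$ are regular for $h^ngh^{-n}$, and likewise for $h^{-n}gh^n$.
This shows that $\varphi\in\Aut(V)$, and Birget's theorem gives the upper bound.

For the lower bound, let $\kappa(g)$ be the number of words that are not regular for $g\in V$.
If $u$ is regular for $g'$ and its image word is regular for $g$, then $u$ is regular for $gg'$.
Distinct regular words have distinct image words, so $\kappa(gg')\leq\kappa(g)+\kappa(g')$.
Applying this to the powers of a shortest conjugate of $g$, we obtain a constant $C$ with
\begin{equation}\label{eq:kappa}
\limsup_{K\to\infty}\frac{\kappa(g^K)}{K}\leq C\|g\|,\qquad g\in V.
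\end{equation}

We may assume that $D\coloneqq d_M(n)\geq1$.
Take a run that realizes $D$.
Encode the cells $0,\ldots,n$ of its initial configuration as one zone, with arbitrary idle bits, and append the letters $01$.
The resulting word begins with $1$; write it as $1z$.
Let $1z'$ be the word obtained in the same way from the final configuration, with the same idle bits.
Then $|z|=|z'|$, and
\[
h^n(0^i1z0^\infty)=0^i1z'0^\infty,\qquad i\geq1.
\]
For $1\leq i\leq K$ and $j=K-i+1$, one has $g_0^K(0^i1z0^\infty)=1^j0z0^\infty$.
Since $z$ begins with $100$, the only code words in this last sequence are the former cells $1,\ldots,n$.
It has no head, so it is fixed by $h$.
Therefore
\begin{equation}\label{eq:transfer}
\varphi^n(g_0)^K(0^i1z'0^\infty)=1^j0z0^\infty.
\end{equation}

Let $u$ be the prefix of $0^i1z'0^\infty$ that ends just before cell $D$.
If $u$ were regular for $\varphi^n(g_0)^K$, the rest of this sequence would be a tail of the right-hand side of \eqref{eq:transfer}.
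Aligning the last letters $1$ of the two sequences, we would find that $z$ and $z'$ agree from cell $D$ onwards.
This is false, because cell $D$ is a head in $z'$ and not in $z$.
So $u$ is not regular.

The word $u$ determines $i$ and the idle bits of the cells $0,\ldots,D-1$.
Hence $\kappa(\varphi^n(g_0)^K)\geq K2^D$, and \eqref{eq:kappa} gives the lower bound.
\end{proof}

\section{Growth rates and growth exponents}\label{sec:proofs}

It remains to choose the weighted machines to which Theorem~\ref{thm:slowdown} is applied.
We will use repeatedly that $\hgt(\gamma)\leq|\gamma|$, so that every run $\gamma$ as in \eqref{eq:slowdown} satisfies
\begin{equation}\label{eq:height}
\hgt(\gamma)\leq(Cn)^{1/(1+\theta)}.
\end{equation}

A \emph{loop} is a machine obtained by linking a finite list of subroutines cyclically, the last of which is $\Shift$.
We give it the weight $w=\delta$, except that $w(\sB)=0$.
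Let $N(\gamma)$ be the number of steps of $\gamma$ that enter $\sB$.
At any time, the displacement of the head equals the accumulated weight plus the number of such steps so far.
Hence every run of a loop satisfies
\begin{equation}\label{eq:loop}
\range(\gamma)\leq\hgt(\gamma)+N(\gamma).
\end{equation}

A \emph{standard run} of a loop starts in state $\sZ$ at cell $0$, with a block of length $L$ at $0$ and blanks elsewhere.
A \emph{round} is one passage through the list.
In the standard runs below, the subroutines other than $\Shift$ stay within the block, keep it a block, and end at its left blank.
During the $j$-th round the head then stays in $[j-1,j+L+1]$, and
\begin{equation}\label{eq:standard}
\hgt(\gamma)\leq L+2.
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:rates} and~\ref{thm:V}}

\begin{lemma}\label{lemma:rates}
For every $\psi$ in \eqref{eq:psi}, there is a machine $M^*$ with
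\[
d_{M^*}(n)\asymp m_{M^*}(n)\asymp\psi(n).
\]
\end{lemma}

\begin{proof}
Suppose that $\psi(n)=n^\alpha$.
Let $M$ have one letter and one state, of direction $+1$ and weight $1$, so that it moves to the right forever.
Apply Theorem~\ref{thm:slowdown} with $1+\theta=1/\alpha$.
Every run of $M$ has $\range(\gamma)=\hgt(\gamma)$, so \eqref{eq:slowdown} and \eqref{eq:height} give $m_{M^*}(n)=O(n^\alpha)$.

Conversely, apply Theorem~\ref{thm:slowdown}(ii) to the run of length $t=\lceil(Cn)^\alpha\rceil$, with $H=t+1$.
The resulting run of $M^*$ has length at least $C^{-1}t^{1+\theta}\geq n$.
Its $n$-th step belongs to a stage $j\geq n/(CH^\theta)$, during which the head position is at least $j-1$.
Since $n/H^\theta\asymp n^\alpha$, we conclude that $d_{M^*}(n)\asymp n^\alpha$.

Suppose now that $\psi(n)=n/(\log n)^\beta$.
Let $M$ be the loop $(\Inc,\Shift)$ in base $a=2$, and apply Theorem~\ref{thm:slowdown} with $1+\theta=\beta$.
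Let $\gamma$ be as in \eqref{eq:slowdown}, and suppose that $N\coloneqq N(\gamma)\geq2$.
After the first visit to $\sB$, the loop works on a block of some length $k\geq1$.
Between consecutive visits to $\sB$, it increments the value and crosses the block.
Thus
\[
N-1\leq2^k,\qquad(N-1)k\leq|\gamma|,\qquad k\leq\hgt(\gamma).
\]
By \eqref{eq:slowdown},
\[
N-1\leq\min\bigl\{2^k,\,Cn/k^\beta\bigr\}=O(\psi(n)),
\]
as one sees by distinguishing whether $2^k\leq\sqrt n$.
Together with \eqref{eq:height} and \eqref{eq:loop}, this gives $m_{M^*}(n)=O(\psi(n))$.

Conversely, let $k=\lceil\log_2(n+1)\rceil$.
The standard run on a block of $k$ zeros can be continued for $n$ rounds, each of length $O(k)$.
By \eqref{eq:standard}, Theorem~\ref{thm:slowdown}(ii) applies with $H=k+3$.
The resulting run of $M^*$ has length at least $n$, and each round takes $O(k^\beta)$ steps.
At time $n$ it is therefore simulating a round whose number is at least a positive multiple of $n/k^\beta$.
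Hence $d_{M^*}(n)\asymp\psi(n)$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:rates}, Corollary~\ref{cor:sharp}, and Theorem~\ref{thm:V}]
Take $M^*$ from Lemma~\ref{lemma:rates}.
By Lemma~\ref{lemma:completion}, its completion proves Theorem~\ref{thm:rates}(1).
Proposition~\ref{prop:CA} gives Theorem~\ref{thm:rates}(2), and Proposition~\ref{prop:V} gives Theorem~\ref{thm:V}.
For Corollary~\ref{cor:sharp}, choose a rational number $1<\beta<1+\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exponents}}

We need a standard result on reversible computation, which goes back to Bennett \cite{Bennett73}.
The form below is the Synchronization Theorem of Bernstein--Vazirani \cite{BV97}, with the transitions out of the final state deleted.

\begin{lemma}[\cite{Bennett73,BV97}]\label{lemma:bennett}
Let $\Phi$ be a length-preserving bijection of the set of words over a finite alphabet, such that $\Phi$ and $\Phi^{-1}$ are computable in polynomial time.
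There is a reversible machine over a larger alphabet, with a new letter $\#$ and two states $q_{\mathrm{in}},q_{\mathrm{out}}$, that has the following properties.
No transition enters $q_{\mathrm{in}}$ or leaves $q_{\mathrm{out}}$.
When started in $q_{\mathrm{in}}$ on the first letter of a nonempty word $u$ surrounded by letters $\#$, it reaches $q_{\mathrm{out}}$ on the same cell in polynomial time, with $u$ replaced by $\Phi(u)$ and the rest of the tape restored.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
The functions $m_M(n)$ and $\rad(F^n)$ are computable by exhaustive search, and they are $O(n)$.
So each of (b) and (c) implies (a).

Assume (a).
The exponent $0$ is attained by $S$ and by the identity automaton, and the exponent $1$ is attained in Theorem~\ref{thm:rates}.
Let $0<\alpha<1$.
By Lemma~\ref{lemma:completion} and Proposition~\ref{prop:CA}, it suffices to construct a machine $M^*$ for which $m_{M^*}$ has growth exponent at most $\alpha$ and $d_{M^*}$ has growth exponent at least $\alpha$.

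Write $\alpha=\limsup a_k$ with $(a_k)$ a computable sequence of rational numbers.
We may assume that $\eta\leq a_k\leq1$ for some rational $\eta>0$.
By repeating terms, we may also assume that $a_k$ is computable in time polynomial in $k$.
Let $j(k)$ be the least integer $j\geq0$ with $3^j\geq2^{\lceil k(1-a_k)/a_k\rceil}$.
Then $j(k)=O(k)$ is computable in time polynomial in $k$, and
\begin{equation}\label{eq:jk}
2^{k/a_k}\leq2^k3^{j(k)}\leq6\cdot2^{k/a_k}.
\end{equation}

Define a bijection $\Phi$ of the words in the letters $0,1,\langle,\rangle,\diamond,\bot$ as follows.
Consider a word $\langle0^j{\diamond}xs$ with $x\in\{0,1\}^k$ and $s\in\{\rangle,\bot\}$.
If $j=j(k)$, regard $xs$ as a binary number, with $\rangle=0$ or $\bot=1$ as its most significant digit, and add $1$ modulo $2^{k+1}$.
If $j\neq j(k)$, exchange $\rangle$ and $\bot$.
All other words are fixed.
Lemma~\ref{lemma:bennett} applies to $\Phi$; let $\tau_\Phi$ be the transition map that it provides.

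We now define three subroutines, using disjoint copies of the states involved.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\Test$ changes no letters.
Its entry is $\sT_0$ and its exit is $\sT_4$, and the states $\sT_0,\ldots,\sT_3$ have direction $+1$.
The states $\sT_0,\sT_1,\sT_2,\sT_3,\sT_4$ are kept on reading, respectively, $\#$; $0$; $0$ or $1$; $\#$; any nonblank letter.
For $i=0,1,2,3$, the state $\sT_i$ changes to $\sT_{i+1}$ on reading $\langle$, $\diamond$, $\rangle$, $\square$, respectively.
A call succeeds exactly on blocks with content
\begin{equation}\label{eq:format}
\#^p\,\langle0^j{\diamond}x\rangle\,\#^{p'},\qquad x\in\{0,1\}^*.
\end{equation}

\item $\Delay$ has entry $\sU$ and exit $\sU'$.
Its transitions are those in \eqref{eq:smart}, where $s$ may also be $\langle$ or $\diamond$, together with
\[
(\sU,\#)\mapsto(\sU,\#),\quad
(\sU,\langle)\mapsto(\se^+,\langle),\quad
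(\sr^-,\langle)\mapsto(\sU',\langle),\quad
(\sU',\#)\mapsto(\sU',\#).
\]
On \eqref{eq:format}, it performs $E_j^+$ and then $R_j^-$ on the word $0^j$.
It succeeds, leaves the block unchanged, and takes between $3^j$ and $O(3^j+p)$ steps.

\item $\Update$ has entry $\sU$ and exit $\sU'$, which pass over $\#$ as in (2).
It has the transitions of $\tau_\Phi$ from all states other than $q_{\mathrm{in}}$, together with
\[
(\sU,s)\mapsto\tau_\Phi(q_{\mathrm{in}},s),\qquad
(q_{\mathrm{out}},s)\mapsto(\sU',s),\qquad s\notin\{\#,\square\},
\]
whenever defined.
On \eqref{eq:format}, it either halts because the computation reaches a blank, or succeeds and applies $\Phi$ to the central word.
The second alternative holds if $p$ and $p'$ exceed a fixed polynomial in the length of that word.
\end{enumerate}
Each of these transition maps is injective.
Let $M$ be the loop $(\Test,\Delay,\Update,\Shift)$, where $\Shift$ transports all nonblank letters.
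Apply Theorem~\ref{thm:slowdown} with an integer $\theta\geq1/\alpha$.

For the upper bound, let $\gamma$ be as in \eqref{eq:slowdown}, and suppose that $N\coloneqq N(\gamma)\geq3$.
Between any two consecutive visits to $\sB$, a call of $\Test$ and a call of $\Delay$ succeed.
The first of these calls shows that the block has the form \eqref{eq:format}, say with $|x|=k$.
Since the next call of $\Test$ also succeeds, we have $j=j(k)$.
The value of $x$ increases in every round, so $N-1\leq2^k$.
The calls of $\Delay$ give $(N-1)3^{j(k)}\leq|\gamma|\leq Cn$.
By \eqref{eq:jk},
\[
N-1\leq(2^k)^{1-a_k}\bigl(Cn/3^{j(k)}\bigr)^{a_k}\leq(Cn)^{a_k}.
\]
Given $\epsilon>0$, choose $k_0$ such that $a_k\leq\alpha+\epsilon$ for $k\geq k_0$.
In all cases we then have $N\leq2+2^{k_0}+(Cn)^{\alpha+\epsilon}$.
With \eqref{eq:height} and \eqref{eq:loop}, this gives $m_{M^*}(n)=O(n^{\alpha+\epsilon})$.

For the lower bound, fix $k\geq2$.
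Take the standard run on \eqref{eq:format} with $j=j(k)$, $x=0^k$, and $p=p'$ a sufficiently large polynomial in $k$.
It can be continued for $2^k$ rounds, and it then ends at cell $2^k$.
Its length is at most $2^k3^{j(k)}k^{O(1)}$, and its height is at most $k^{O(1)}$ by \eqref{eq:standard}.
Theorem~\ref{thm:slowdown}(ii) and \eqref{eq:jk} provide an integer $n_k$ with
\[
2^k\leq n_k\leq2^{k/a_k}k^{O(1)},\qquad d_{M^*}(n_k)\geq2^k-1.
\]
Hence the growth exponent of $d_{M^*}$ is at least $\limsup a_k=\alpha$.
\end{proof}

\section{Further consequences and questions}\label{sec:further}

We record an exact rate with an irrational exponent and an application to subgroup distortion.

\begin{corollary}
Theorems~\ref{thm:rates} and~\ref{thm:V} also hold for $\psi(n)=n^\alpha$ with
\[
\alpha=\frac{\log a}{\log(3^\nu a)},
\]
for all integers $a\geq2$ and $\nu\geq1$.
For instance, $\alpha=\log2/\log6$ occurs.
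\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:slowdown} uses only that $a^\theta=3^\nu$ for integers $a\geq2$ and $\nu\geq1$.
The first half of the proof of Lemma~\ref{lemma:rates} then applies with $\alpha=1/(1+\theta)$.
\end{proof}

\begin{corollary}
For every $\psi$ in \eqref{eq:psi}, there is a semidirect product $G=V\rtimes\bZ$ such that
\[
\log\max\{|g|:g\in V,\ |g|_G\leq n\}\asymp\psi(n).
\]
\end{corollary}

\begin{proof}
Let $\bZ$ act through the automorphism $\varphi$ given by Proposition~\ref{prop:V} and Lemma~\ref{lemma:rates}.
An element of $V$ of length at most $n$ in $G$ is a product of at most $n$ elements $\varphi^k(s)^{\pm1}$, where $s$ is a generator of $V$ and $|k|\leq n$.
This gives the upper bound.
The lower bound follows from $|\varphi^n(g_0)|_G\leq2n+O(1)$ and $\psi(3n)\asymp\psi(n)$.
\end{proof}

Our results determine the growth exponents, but not every possible order of growth.
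In particular, they do not reach the upper endpoint of \eqref{eq:window}.

\begin{question}
\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \emph{The endpoint.}
Is there a machine with $m_M(n)\asymp n/\log n$?
\item \emph{Parallelism.}
Is there a reversible cellular automaton on a full shift for which $\rad(F^n)$ is $o(n)$ but not $O(n/\log n)$?
\item \emph{Group distortion.}
Callard--Salo \cite{CS24} showed that an automaton derived from $S$ is a distortion element of $\Aut(\cA^\bZ)$.
Can a distortion element satisfy $\rad(F^n)\asymp n^\alpha$ with $0<\alpha<1$?
\end{enumerate}
\end{question}

\end{document}
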